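\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ne}{N}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Sp}{Sp}
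\DeclareMathOperator{\Spt}{Spt}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator*{\colim}{colim}
\def\lrar{\longrightarrow}
\def\ovl{\overline}
\numberwithin{equation}{section}

\title{Stable homotopy theories on a fixed locally presentable category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every locally small, complete and cocomplete stable $\infty$-category is presented by a proper model structure on one and the same locally finitely presentable category, provided that the measurable cardinals are bounded. This hypothesis is also necessary: it follows from the existence of a model for the opposite of spectra on any accessible category. Using lax limits, we deduce that every poset-indexed diagram of adjunctions between such $\infty$-categories is induced by identity functors.
\end{abstract}

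\maketitle
\tableofcontents

\section{Introduction}

A model category $\M$ has an \textbf{underlying $\infty$-category} $\M_\infty$, obtained by inverting its weak equivalences. A basic problem of abstract homotopy theory is to determine which $\infty$-categories, and which constructions on them, can be reached in this way. The answer is best understood for \textbf{combinatorial} model categories. By work of Dugger and Lurie \cite{Dug01,HTT} these present exactly the presentable $\infty$-categories, and Pavlov \cite{Pav25} has promoted this to an equivalence of homotopy theories. Harpaz \cite{Har20} showed that the strict sections of a diagram of simplicial combinatorial model categories present the \textbf{lax limit} of the corresponding diagram of $\infty$-categories.

Many natural homotopy theories lie outside this picture. For example, the opposite of a non-zero presentable stable $\infty$-category is never presentable \cite{GPR26}, so that the opposite of the $\infty$-category $\Sp$ of spectra has no combinatorial model. Now being combinatorial consists of two conditions of a rather different nature: the underlying category should be \textbf{locally presentable}, and the model structure should be \textbf{cofibrantly generated}. The usual models for $\Sp^{\op}$, such as the one on pro-spectra \cite{CI04}, give up the first. The model structure on chain complexes whose weak equivalences are the chain homotopy equivalences keeps the first and gives up the second \cite{CH02}. One is thus led to ask: which homotopy theories can be carried by a locally presentable category?

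There is one evident restriction. Let us call an $\infty$-category \textbf{bicomplete} if it is locally small and admits all small limits and colimits. The underlying $\infty$-category of any model category is bicomplete \cite[\S 2.5]{BHH17}. In this paper we determine exactly when this is the only restriction in the stable case. The answer is governed by the following condition on the universe of small sets:
\begin{enumerate}
\item[(M)] The small measurable cardinals are bounded by a small cardinal.
\end{enumerate}
When (M) holds, a single category suffices for all stable homotopy theories at once, and it is a very simple one. Let $\Spt$ be the ordinary category of sequential spectra of simplicial sets, and let $\U$ be the category of diagrams
$$ X_e \rightrightarrows X_v \lrar X_s $$
in $\Spt$ in which the two composites agree. This category is locally finitely presentable. Our main result is the following.

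\begin{thm}\label{t:main}
The following statements are equivalent:
\begin{enumerate}
\item Condition \textup{(M)} holds.
\item Every bicomplete stable $\infty$-category is presented by a proper model structure on $\U$.
\item Let $\I$ be a small poset and $\C$ an $\I$-indexed diagram of bicomplete stable $\infty$-categories and left adjoint functors. Then there are proper model structures $\U_i$ on $\U$, for $i \in \I$, such that the identity $\U_i \lrar \U_j$ is a left Quillen functor whenever $i \leq j$, and the derived diagram $i \mapsto (\U_i)_\infty$ is equivalent to $\C$.
\item There is a model structure on some accessible category whose homotopy category is equivalent to $\Ho(\Sp)^{\op}$.
\end{enumerate}
\end{thm}

In particular, under (M) the lax limit of any small diagram of stable model categories has a proper model on $\U$, with no assumption of combinatoriality or properness on the diagram. Moreover, every adjunction between bicomplete stable $\infty$-categories is derived from the identity adjunction of $\U$.

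The theorem is proved in \S\ref{s:proof}. We first equip $\U$ with a model structure presenting small presheaves of spectra on the category of all graphs (\S\ref{s:base}). Next, we realize a given bicomplete stable $\infty$-category inside small presheaves on a large ordinary category $\K$, built by a generic transfinite construction (\S\ref{s:generic}). Condition (M) allows us to embed $\K$ in graphs. The main point is that the genericity of $\K$, together with the fact that its maps only go downwards, gives enough control over all other graphs to connect the two presheaf categories by reflections and coreflections. Each of these can be carried out on the level of model structures (\S\ref{s:loc}).

\begin{rem}
Measurable cardinals are inaccessible. Condition (M) therefore holds automatically for the smallest uncountable Grothendieck universe containing any given set, and for such universes statements (2) and (3) are unconditional. It holds for all universes if $V=L$.
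\end{rem}

\begin{rem}
The model structures we construct are in general not cofibrantly generated, and we do not claim that their factorizations are functorial. We also do not settle the unstable case. If every bicomplete $\infty$-category has a model on a locally presentable category, then (M) holds by Theorem~\ref{t:main}. Our proof of the converse uses stability in an essential way, since the localizations involved must be exact.
\end{rem}

\subsection{Relation to other work}
Theorem~\ref{t:main} is a homotopical counterpart of a classical result of Hedrl\'{\i}n, Ku\v{c}era and Pultr, according to which every concrete category embeds fully in graphs if and only if (M) holds \cite{PT80,KP73}. We use one direction of that result as an input. The ultrafilter argument for the necessity of (M) goes back to {\L}o\'s and Isbell (see \cite[Theorem A.5]{AR94}). A closely related obstruction for presentable $\infty$-categories was recently found by Gei{\ss}, P\"utzst\"uck and Ramzi \cite{GPR26}; ours applies to homotopy categories which are not assumed to come from presentable $\infty$-categories. Droz and Zakharevich \cite{DZ15} showed that the preorder reflection of a bicomplete category is the homotopy category of a model structure on it, which gives certain large posets as homotopy categories of locally presentable categories. We know of no earlier result realizing arbitrary stable homotopy theories on locally presentable categories.

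Two of our tools are variants of known ones. Proposition~\ref{p:loc} is a form of the localization theorem of Bousfield and Friedlander \cite{BF78}, of which a non-functorial version appears in \cite[Appendix A]{BC15}. The model structure of Proposition~\ref{p:base} is a spectral analogue of those in \cite{CH02,GHSS22}, and is related to the homotopy theory of small diagrams of Chorny and Dwyer \cite{CD09}. The construction in \S\ref{s:generic} is in the spirit of Fra\"{\i}ss\'e limits. Finally, while \cite{Har20} passes from a diagram of model categories to a model for its lax limit, we go in the other direction and extract the diagram from a model for the lax limit.

\section{Exact localizations and small presheaves}\label{s:loc}

We fix an inaccessible cardinal $\Omega$ and call a set \textbf{small} if its cardinality is less than $\Omega$. A locally small category or $\infty$-category is understood to have at most $\Omega$ equivalence classes of objects. Larger functor categories are formed in a larger universe. Model categories are locally small and have all small limits and colimits, and their factorizations are not required to be functorial.

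We will use the following standard facts about the localization $\gamma: \M \lrar \M_\infty$, see \cite[Chapter 7]{Cis19} and \cite[\S 2.5]{BHH17}. The homotopy category of $\M_\infty$ is $\Ho(\M)$, and $\M_\infty$ is also the localization of the subcategory of cofibrant objects. Limits and colimits in $\M_\infty$ are computed by homotopy limits and colimits. In particular, if $\M$ is proper then $\gamma$ preserves pushouts along cofibrations and pullbacks along fibrations.

\begin{prop}\label{p:loc}
Let $\M$ be a proper model category such that $\M_\infty$ is stable, and let $\A \subseteq \M_\infty$ be a full stable subcategory, closed under equivalences.
\begin{enumerate}
\item Suppose that the inclusion has a left adjoint $L$. Then there is a proper model structure on $\M$ with the same cofibrations, whose weak equivalences are the maps inverted by $L\gamma$, and whose fibrations are the old fibrations with fiber in $\A$.
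\item Suppose that the inclusion has a right adjoint $R$. Then there is a proper model structure on $\M$ with the same fibrations, whose weak equivalences are the maps inverted by $R\gamma$, and whose cofibrations are the old cofibrations with cofiber in $\A$.
\end{enumerate}
Here fibers and cofibers are formed in $\M_\infty$. In both cases the new underlying $\infty$-category is $\A$.
\end{prop}
\begin{proof}
The two statements are dual, so we prove the first. Let us refer to the proposed classes as $L$-equivalences and $L$-fibrations. Since $L$ is exact and $\M$ is proper, $L$-equivalences are stable under pushout along cofibrations and under pullback along fibrations. The $L$-fibrations are closed under composition, pullbacks and retracts. An object of $\A$ which is killed by $L$ is zero, so the $L$-fibrations which are $L$-equivalences are exactly the old trivial fibrations. This takes care of one of the two weak factorization systems.

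Every object $X$ admits an $L$-equivalence $X \lrar \widehat{X}$ which is a cofibration and satisfies $\gamma\widehat{X} \in \A$. Indeed, choose a cofibrant replacement $X' \lrar X$, represent the unit $\gamma X' \lrar L\gamma X'$ by a cofibration out of $X'$, and push out along $X' \lrar X$.

Now let $X \lrar Y$ be any map and put $W = \widehat{X} \amalg_X Y$, so that $Y \lrar \widehat{W}$ is an $L$-equivalence. Factor $\widehat{X} \lrar \widehat{W}$ as a weak equivalence followed by a fibration $Z \lrar \widehat{W}$. The latter is an $L$-fibration. Hence $Y \times_{\widehat{W}} Z \lrar Y$ is an $L$-fibration, while $Y \times_{\widehat{W}} Z \lrar Z$ is an $L$-equivalence. It follows that $X \lrar Y \times_{\widehat{W}} Z$ is an $L$-equivalence. Factoring it as a cofibration followed by a trivial fibration, we obtain the remaining factorization of $X \lrar Y$.

For the remaining lifting property, let $i: A \lrar B$ be a cofibration and an $L$-equivalence. After a pullback, it suffices to treat an $L$-fibration $E \lrar B$ equipped with a lift $A \lrar E$ of $i$. Factor this lift as an $L$-equivalence $A \lrar E'$ followed by an $L$-fibration. Then $E' \lrar B$ is both an $L$-fibration and an $L$-equivalence, so it is a trivial fibration and $i$ lifts against it.

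Properness was observed above. The last assertion holds because $L$ exhibits $\A$ as the localization of $\M_\infty$ at the maps it inverts \cite[Proposition 5.2.7.12]{HTT}.
\end{proof}

Let $\A$ be a locally small ordinary category, and write $h(a) = \Sigma^\infty_+\A(-,a)$ for $a \in \A$. We denote by $\cP(\A) \subseteq \Fun(\A^{\op},\Sp)$ the smallest full subcategory which contains the $h(a)$ and is closed under small colimits and desuspension. It is stable, and we refer to its objects as \textbf{small presheaves}. If $\A$ is small then every presheaf is small.

\begin{lem}\label{l:kan}
Let $\A \subseteq \B$ be a full subcategory of a locally small category. Then left Kan extension defines a fully faithful exact functor $\cP(\A) \lrar \cP(\B)$.
\begin{enumerate}
\item If $h(b)|_{\A}$ is small for every $b \in \B$, then this functor has a right adjoint.
\item If $\A$ is reflective in $\B$, then this functor has a left adjoint.
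\end{enumerate}
\end{lem}
\begin{proof}
The left Kan extension of $h(a)$ is $h(a)$, and it restricts back to $h(a)$. Passing to colimits and shifts, we see that every small presheaf on $\A$ has a small left Kan extension which restricts back to it. This proves the first claim. In case (1), restriction preserves small presheaves and provides the right adjoint.

In case (2), let $\rho: \B \lrar \A$ be the reflection. Then left Kan extension is given by precomposition with $\rho$. The functor $X \mapsto \Map(h(b),\rho^*X)$ on $\cP(\A)$ is corepresented by $h(\rho b)$. Passing to colimits and shifts again gives the left adjoint.
\end{proof}

\section{Small presheaves on graphs}\label{s:base}

Let $\D$ be the category of \textbf{graphs}, that is, of diagrams of small sets $d_e \rightrightarrows d_v$. Let $\E$ be the category of diagrams of small sets $X_e \rightrightarrows X_v \lrar X_s$ in which the two composites agree. We regard a graph $d$ as an object of $\E$ by taking $d_s$ to be a point. Every $X \in \E$ is then the coproduct of a small family of graphs, its fibers over $X_s$, which we call the \textbf{pieces} of $X$. A map from a graph to $X$ factors through a unique piece. In particular, $\Hom_\E(d,-)$ preserves coproducts.

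We equip $\Spt$ with the stable model structure of \cite{BF78}. It is proper and cofibrantly generated (see \cite{Hov01}), and its cofibrations are monomorphisms. For a graph $d$, the functor $Z \mapsto Z \wedge d_+$ from $\Spt$ to $\U$ has a right adjoint $X \mapsto X(d)$. If $X^n_m \in \E$ denotes the $m$-simplices of the $n$'th space of $X$, then $X(d)^n_m = \Hom_\E(d,X^n_m)$.

\begin{prop}\label{p:base}
There is a proper model structure on $\U$ in which $X \lrar Y$ is a weak equivalence (resp.\ fibration) if and only if $X(d) \lrar Y(d)$ is one for every graph $d$. Its underlying $\infty$-category is $\cP(\D)$.
\end{prop}
\begin{proof}
Call a map in $\U$ \textbf{complemented} if it is a coproduct inclusion in $\E$ in each bidegree $(n,m)$. Such maps are closed under pushouts, transfinite compositions and retracts. Since $\Hom_\E(d,-)$ preserves coproducts, evaluation at $d$ preserves pushouts along complemented maps and transfinite compositions of complemented maps. For the same reason we have
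\begin{equation}\label{e:eval}
(Z \wedge d_+)(d') \cong Z \wedge \D(d',d)_+ .
\end{equation}
If $j$ is a monomorphism of spectra then $j \wedge d_+$ is complemented.

Let $I$ and $J$ be generating sets of cofibrations and trivial cofibrations of $\Spt$. Let $I'$ and $J'$ be the classes of maps $j \wedge d_+$, with $j$ in $I$ and $J$ respectively and $d$ any graph. The proposed trivial fibrations and fibrations are the maps with the right lifting property against $I'$ and $J'$. By the above, evaluation at any graph sends relative $I'$-cell complexes to cofibrations and relative $J'$-cell complexes to trivial cofibrations.

Although $I'$ and $J'$ are not small, the small object argument applies to them. Given $j: A \lrar B$ and a map $p$ in $\U$, the sets of commutative squares from $j$ to $p_e$, $p_v$ and $p_s$ form an object $S_j(p) \in \E$. A lifting problem of $j \wedge d_+$ against $p$ is the same as a map $d \lrar S_j(p)$. By attaching one cell for each generator $j$ and each piece of $S_j(p)$, we therefore solve all these lifting problems, for all $d$ simultaneously. We iterate this $\lambda$ times, where $\lambda$ is a small regular cardinal such that the domains of $I$ and $J$ are $\lambda$-presentable. Since evaluation at $d$ preserves the resulting colimit, every map from $A \wedge d_+$ to the colimit factors through an earlier stage.

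We thus obtain both factorizations, and the usual retract argument yields the model structure. It is proper because evaluation preserves fibrations, cofibrations, pullbacks, and pushouts along cofibrations.

The evaluations assemble to a functor $\nu: \U_\infty \lrar \Fun(\D^{\op},\Sp)$. They preserve coproducts of cofibrant objects and pushouts along cofibrations, so $\nu$ preserves small colimits. By \eqref{e:eval} we have $\nu(Z \wedge d_+) \simeq Z \otimes h(d)$. Both $(-) \wedge d_+$ and its right adjoint preserve weak equivalences, so their adjunction descends to the localizations. Hence $\nu$ induces equivalences
$$ \Map_{\U_\infty}(Z \wedge d_+,X) \simeq \Map_{\Sp}(Z,X(d)) \simeq \Map(Z \otimes h(d),\nu X). $$
Every cofibrant object is a retract of an $I'$-cell complex, so the objects $Z \wedge d_+$ generate $\U_\infty$ under small colimits. It follows that $\nu$ is fully faithful with essential image $\cP(\D)$.
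\end{proof}

\section{Generic inverse categories}\label{s:generic}

Throughout this section we fix a bicomplete stable $\infty$-category $\C$. Condition (M) will not be used.

By an \textbf{inverse category} we will mean a locally small ordinary category $\K$ with objects $k_\alpha$, indexed by the ordinals $\alpha < \Omega$, in which every endomorphism is an identity and there are no maps $k_\alpha \lrar k_\beta$ for $\alpha < \beta$. We call $\alpha$ the \textbf{rank} of $k_\alpha$, and write $\K_{<\alpha}$ for the full subcategory of objects of smaller rank. A property holds \textbf{eventually} if it holds for all objects of sufficiently large rank.

A \textbf{weight} is a functor $Q$ from $\K$ to small spaces which is eventually empty. It is \textbf{discrete} if it takes values in sets. Given a functor $F: \K \lrar \C$, we may form the weighted limit $\{Q,F\} \in \C$, characterized by
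$$ \Map_\C(c,\{Q,F\}) \simeq \Map(Q,\Map_\C(c,F(-))). $$
It exists because it is the limit of $F$ over the small $\infty$-category of elements of $Q$.

\begin{define}
A \textbf{cone} $q = (Q,c)$ consists of a weight $Q$, an object $c \in \C$ called its \textbf{vertex}, and a map $c \lrar \{Q,F\}$. We say that $q$ is discrete if $Q$ is. The cones form an $\infty$-category $\Cone$, the comma $\infty$-category of the identity of $\C$ and the functor $\{-,F\}$, with mapping spaces
\begin{equation}\label{e:cone}
\Map((Q',c'),(Q,c)) = \Map(Q,Q') \times_{\Map_\C(c',\{Q,F\})} \Map_\C(c',c).
\end{equation}
A map of discrete cones $(Q',c') \lrar (Q,c)$ is a \textbf{refinement} if $Q \lrar Q'$ is injective and $c' \lrar c$ is an equivalence.
\end{define}

Since $\{-,F\}$ sends colimits to limits, $\Cone$ has small limits, given by the colimit of the weights and the limit of the vertices. Pushouts of sets along injections, and unions of chains of sets, are also colimits in spaces. Hence refinements are closed under small products, under pullback along maps of discrete cones, and under limits of small transfinite towers.

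By the Yoneda lemma the functor $k \mapsto (\K(k,-),F(k))$ is fully faithful, and we use it to regard $\K$ as a full subcategory of $\Cone$. All of this also makes sense for a functor defined only on $\K_{<\alpha}$. Extending weights by the empty set identifies the cones on $\K_{<\alpha}$ with a full subcategory of the cones on any later stage.

\begin{define}
Let $q$ be a discrete cone and $k \in \K$. A refinement $k \lrar q$ is \textbf{generic} if the induced map $\K(z,k) \lrar \pi_0\Map(z,q)$ is surjective for every $z \in \K$ of rank greater than that of $k$.
\end{define}

\begin{prop}\label{p:generic}
There exist an inverse category $\K$ and a functor $F: \K \lrar \C$ such that every discrete cone admits generic refinements by objects of arbitrarily large rank.
\end{prop}
\begin{proof}
We construct $\K_{<\alpha}$ and $F|_{\K_{<\alpha}}$ by transfinite induction, taking unions at limit stages. At stage $\alpha$ we select a discrete cone $q_\alpha$ on $\K_{<\alpha}$ and adjoin an object $k_\alpha$ with a refinement $k_\alpha \lrar q_\alpha$. Each $\K_{<\gamma}$ carries at most $\Omega$ equivalence classes of discrete cones. By the usual bookkeeping we may thus arrange that each of them is selected at unboundedly many stages.

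Suppose that we have reached stage $\alpha$. Choose a small regular cardinal $\lambda$ greater than the total number of elements of the weight of $q_\beta$, for every $\beta < \alpha$. We define a tower of refinements $(q^\xi)_{\xi \leq \lambda}$ of cones on $\K_{<\alpha}$, starting with $q^0 = q_\alpha$ and taking limits at limit ordinals. At successor ordinals we put
$$ q^{\xi+1} = q^\xi \times_{\prod q_\beta} \prod k_\beta , $$
where the products run over all $\beta < \alpha$ and a set of representatives for the homotopy classes of maps $q^\xi \lrar q_\beta$.

Write $q^\lambda = (Q,c)$. The vertices of the tower are all equivalent to $c$, and $Q$ is the increasing union of its weights. By \eqref{e:cone} and the choice of $\lambda$, every map $q^\lambda \lrar q_\beta$ with $\beta < \alpha$ factors up to homotopy through some $q^\xi$ with $\xi < \lambda$. It therefore lifts to $k_\beta$.

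We now adjoin $k_\alpha$ by setting $\K(k_\alpha,k_\beta) = Q(k_\beta)$ for $\beta < \alpha$, with composition given by the functoriality of $Q$. If $\operatorname{el}(Q)$ denotes the category of elements of $Q$, we have an isomorphism of simplicial sets
$$ \Ne(\K_{<\alpha+1}) \cong \Ne(\K_{<\alpha}) \amalg_{\Ne(\operatorname{el}(Q))} \Ne(\operatorname{el}(Q))^{\triangleleft}. $$
The map $c \lrar \{Q,F\}$ thus provides an extension of $F$ with $F(k_\alpha) = c$, together with a refinement $k_\alpha \lrar q^\lambda \lrar q_\alpha$. By \eqref{e:cone}, every map from $k_\alpha$ to a cone on $\K_{<\alpha}$ factors through $q^\lambda$. Hence every map $k_\alpha \lrar q_\beta$ with $\beta < \alpha$ lifts to $k_\beta$. As this holds for all $\alpha$, each refinement $k_\beta \lrar q_\beta$ is generic.
\end{proof}

We fix such a pair $(\K,F)$ for the rest of the section. For a discrete weight $Q$, let $Q^\vee$ be the presheaf of sets on $\K$ given by
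$$ Q^\vee(z) = \Hom(Q,\K(z,-)) \simeq \Map\big(z,(Q,\{Q,F\})\big). $$

\begin{lem}\label{l:limits}
The class of presheaves of sets on $\K$ which are isomorphic to some $Q^\vee$ contains the representables and is closed under small limits.
\end{lem}
\begin{proof}
The functor $Q \mapsto Q^\vee$ sends $\K(k,-)$ to $\K(-,k)$, and sends small colimits of set-valued functors to limits. It will hence suffice to show that it is fully faithful. Since every discrete weight is a small colimit of corepresentables, we need only check that the map
$$ Q(k) \lrar \Hom(Q^\vee,\K(-,k)), \qquad t \mapsto \operatorname{ev}_t , $$
is bijective. Choose a generic refinement of $(Q,\{Q,F\})$ by an object $x$. It is given by an injection $u: Q \lrar A := \K(x,-)$, which we also view as an element of $Q^\vee(x)$. Since $\operatorname{ev}_t(u) = u(t)$, our map is injective.

Let $\theta: Q^\vee \lrar \K(-,k)$ be a natural transformation and put $e = \theta(u) \in A(k)$. Refining a cone with weight $A \amalg_Q A$, we find an object $z$ and an injection $A \amalg_Q A \lrar \K(z,-)$. This injection is given by two maps $a,b: z \lrar x$ with $a^*u = b^*u$. By naturality $ea = eb$, so the two copies of $e$ coincide in $A \amalg_Q A$. Thus $e = u(t)$ for some $t \in Q(k)$.

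By genericity, $\theta$ and $\operatorname{ev}_t$ agree on $Q^\vee(z')$ for all $z'$ of rank greater than that of $x$. An arbitrary object $z''$ admits a refinement $z' \lrar z''$ with $z'$ of such rank. The induced map $\K(z'',k) \lrar \K(z',k)$ is injective, and so $\theta$ and $\operatorname{ev}_t$ agree on $Q^\vee(z'')$ as well.
\end{proof}

\begin{lem}\label{l:resolution}
Let $q$ be a discrete cone and let $\beta < \Omega$. Then there is a semi-simplicial object $v_\bullet$ of $\K$, consisting of objects of rank at least $\beta$ and equipped with an augmentation to $q$, such that each $v_n \lrar q$ is a refinement and
$$ \colim \K(z,v_\bullet) \lrar \Map(z,q) $$
is eventually an equivalence.
\end{lem}
\begin{proof}
We proceed by induction. Given $v_0,\dots,v_{n-1}$, let $m_n \in \Cone$ be the $n$'th matching object of the augmented semi-simplicial object constructed so far, so that $m_0 = q$. Adding the proper faces of $\Delta^n$ one at a time exhibits $m_n \lrar q$ as a finite composite of pullbacks of the maps $v_i \lrar m_i$ with $i < n$. It is therefore a refinement, and in particular $m_n$ is discrete. We let $v_n \lrar m_n$ be a generic refinement of rank at least $\beta$. This extends the diagram to degree $n$ \cite[Proposition A.2.9.14]{HTT}.

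If the rank of $z$ exceeds that of every $v_n$, then all the matching maps of the augmented semi-simplicial space $\K(z,v_\bullet) \lrar \Map(z,q)$ are surjective on $\pi_0$. In other words, it is a hypercover, and the claim follows by a standard argument which we recall.

Passing to fibers, we must show that a semi-simplicial space $V_\bullet$ whose matching maps are surjective on $\pi_0$ has a contractible colimit. Model $V_\bullet$ by a Reedy fibrant diagram of simplicial sets, so that its matching maps are surjective. In each simplicial degree we obtain a semi-simplicial set in which every boundary has a filler. The inclusion of any finite subobject of such a semi-simplicial set extends to its cone, one simplex at a time, so the realization is contractible. Interchanging the two realizations gives the claim.
\end{proof}

Let $R: \C \lrar \Fun(\K^{\op},\Sp)$ be the functor for which $R(c)(k)$ is the mapping spectrum from $F(k)$ to $c$. For a small presheaf $X$, the functor $c \mapsto \Map(X,R(c))$ is corepresented by an object $L(X) \in \C$. Indeed, this holds for $X = h(k)$ with $L(h(k)) = F(k)$, and $\C$ is cocomplete and stable. We obtain a colimit-preserving functor $L: \cP(\K) \lrar \C$.

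For a discrete cone $q$ with vertex $c$, write $h(q) = \Sigma^\infty_+\Map(-,q)$. Lemma~\ref{l:resolution} provides a map
\begin{equation}\label{e:res}
\colim h(v_\bullet) \lrar h(q)
\end{equation}
which is eventually an equivalence. Its source is small. Since each $F(v_n) \lrar c$ is an equivalence and the semi-simplex category is weakly contractible, the augmentation induces an equivalence $L(\colim h(v_\bullet)) \simeq c$. The next lemma shows that the objects of small rank can be ignored.

\begin{lem}\label{l:eventual}
Let $X' \lrar X$ be a map in $\Fun(\K^{\op},\Sp)$ which is eventually an equivalence. If $X'$ is small, then $X$ is small and $L(X') \lrar L(X)$ is an equivalence.
\end{lem}
\begin{proof}
Let $\cP_{\geq\beta} \subseteq \cP(\K)$ be the subcategory generated under small colimits and desuspension by the $h(k)$ with $k$ of rank at least $\beta$. Its objects vanish in ranks less than $\beta$, and admit only trivial maps to presheaves which vanish in ranks at least $\beta$. We first establish the following claim:
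\begin{enumerate}
\item[$(*)$] For every small presheaf $A$ and every $\beta$, there is a map $A' \lrar A$ with $A' \in \cP_{\geq\beta}$ which is eventually an equivalence and is inverted by $L$.
\end{enumerate}
For $A = h(k)$ this is \eqref{e:res} with $q = k$. The class of $A$ for which $(*)$ holds is closed under shifts, and under small sums because $\Omega$ is regular. It is also closed under cofibers. To see this, let $A_1 \lrar A_2$ be a map between two of its members. Choose $A_2' \lrar A_2$ for $\beta$, and let $\beta' \geq \beta$ be such that this map is an equivalence in ranks at least $\beta'$. Then choose $A_1' \lrar A_1$ for $\beta'$. The composite $A_1' \lrar A_2$ lifts to $A_2'$, and we may pass to cofibers. This proves $(*)$.

It remains to show that a presheaf $Y$ which is eventually zero is small and satisfies $L(Y) = 0$. Suppose that $Y$ vanishes in ranks at least $\beta$, and let $A$ be the left Kan extension of $Y|_{\K_{<\beta}}$. Then $A$ is small, and $A \lrar Y$ is an equivalence in ranks less than $\beta$. Choose $A' \lrar A$ as in $(*)$, and let $B$ be its cofiber. Then $B$ is small and eventually zero, and $L(B) = 0$. Since $A' \lrar Y$ is null, we get a map $B \lrar Y$ which is again an equivalence in ranks less than $\beta$. Its cofiber $Y_1$ vanishes in ranks less than $\beta$ and is eventually zero.

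Iterating, we obtain maps $Y = Y_0 \lrar Y_1 \lrar \cdots$ and ordinals $\beta_0 \leq \beta_1 \leq \cdots$ such that $Y_n$ vanishes in ranks at least $\beta_n$, while $Y_{n+1}$ vanishes in ranks less than $\beta_n$. The fiber of each $Y_n \lrar Y_{n+1}$ is small and killed by $L$. At any given object of $\K$ the $Y_n$ vanish for large $n$, so $\colim_n Y_n = 0$. Hence $Y$ is the colimit of the fibers of the maps $Y \lrar Y_n$, all of which are small and killed by $L$.
\end{proof}

\begin{cor}\label{c:reflective}
For every discrete weight $Q$ the presheaf $\Sigma^\infty_+Q^\vee$ is small. The functor $R$ takes values in $\cP(\K)$, and exhibits $\C$ as a reflective stable subcategory of $\cP(\K)$.
\end{cor}
\begin{proof}
Applying Lemma~\ref{l:eventual} to \eqref{e:res}, we see that $h(q)$ is small for every discrete cone $q$, and that $L(h(q))$ is the vertex of $q$. Taking $q = (Q,\{Q,F\})$ gives the first claim.

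Taking $q = (\emptyset,c)$ shows that $\Sigma^\infty_+\Omega^\infty R(c)$ is small, and that its canonical map to $R(c)$ is adjoint to an equivalence $L(\Sigma^\infty_+\Omega^\infty R(c)) \lrar c$. The same then holds for $\Sigma^\infty\Omega^\infty R(c)$, which is the cofiber of $\Sigma^\infty_+\Omega^\infty R(0) \lrar \Sigma^\infty_+\Omega^\infty R(c)$. Finally, we have the canonical presentation
$$ R(c) \simeq \colim_n \Sigma^{-n}\Sigma^\infty\Omega^\infty R(\Sigma^n c). $$
It shows that $R(c)$ is small and that the counit $L(R(c)) \lrar c$ is an equivalence.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Condition (M) enters through the following result.

\begin{thm}[Hedrl\'{\i}n--Ku\v{c}era, {\cite[Chapter III, Corollary 4.5]{PT80}}]\label{t:HK}
Assume \textup{(M)}. Then every locally small category which admits a faithful functor to the category of small sets admits a fully faithful functor to $\D$.
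\end{thm}

In loc.\ cit.\ the target is the category of sets with a binary relation, which is a full subcategory of $\D$. The result is proved in G\"odel--Bernays set theory with choice, and we apply it in the model $(V_\Omega,V_{\Omega+1})$.

\begin{prop}\label{p:chain}
Assume \textup{(M)}, and let $\C$ be a bicomplete stable $\infty$-category. Then there are full subcategories $\K \subseteq \B \subseteq \D' \subseteq \D$ and fully faithful exact functors
$$ \C \lrar \cP(\K) \lrar \cP(\B) \lrar \cP(\D') \lrar \cP(\D), $$
of which the first and third have left adjoints, and the second and fourth have right adjoints.
\end{prop}
\begin{proof}
Let $(\K,F)$ be as in Proposition~\ref{p:generic}. The first functor is provided by Corollary~\ref{c:reflective}. Since $\K$ is inverse, the set $\coprod_{k'}\K(k,k')$ is small for every $k$, and it defines a faithful functor $\K^{\op} \lrar \Set$. Composing with the contravariant power set functor gives a faithful functor $\K \lrar \Set$. By Theorem~\ref{t:HK} we may hence regard $\K$ as a full subcategory of $\D$.

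Let $\D' \subseteq \D$ consist of the graphs which receive a map from some object of $\K$. Let $\ovl{\K} \subseteq \D$ be the closure of $\K$ under small limits, and put $\B = \ovl{\K} \cap \D'$. The three remaining functors are given by left Kan extension, and we verify the hypotheses of Lemma~\ref{l:kan} for each of them.

\emph{The inclusion $\D' \subseteq \D$.} For a graph $d$, the restriction of $\D(-,d)$ to $\D'$ is representable if $d \in \D'$, and is empty otherwise. Hence $h(d)|_{\D'}$ is small.

\emph{The inclusion $\B \subseteq \D'$.} We claim that it is reflective. Let $d \in \D'$ and choose a map $k_\beta \lrar d$. Let $\ovl{\K}_\beta \subseteq \D$ be the closure of the small category $\K_{<\beta+1}$ under small limits. It is complete, and it is well-powered since its monomorphisms are monomorphisms of graphs. The objects of $\K_{<\beta+1}$ cogenerate it, because the graphs whose maps to these objects are jointly monic are closed under limits. By the special adjoint functor theorem \cite[\S V.8]{ML98}, $\ovl{\K}_\beta$ is reflective in $\D$. Let $d \lrar \ovl{d}$ be the reflection, and note that $\ovl{d} \in \B$.

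Consider the class of graphs which either belong to $\ovl{\K}_\beta$ or receive no map from $k_\beta$. It contains $\K$, since $\K$ is inverse. It is also closed under small limits: if a limit receives a map from $k_\beta$, then so does every term of the diagram. Hence it contains $\ovl{\K}$. It follows that $\D(\ovl{d},b) \lrar \D(d,b)$ is bijective for every $b \in \B$, since either $b \in \ovl{\K}_\beta$ or both sets are empty. This proves the claim.

\emph{The inclusion $\K \subseteq \B$.} The functor $b \mapsto \D(-,b)|_{\K}$ preserves limits and sends $\K$ to the representables. By Lemma~\ref{l:limits} it sends every $b \in \ovl{\K}$ to a presheaf of the form $Q^\vee$. Hence $h(b)|_{\K}$ is small by Corollary~\ref{c:reflective}.
\end{proof}

\begin{cor}\label{c:model}
Assume \textup{(M)}. Then every bicomplete stable $\infty$-category is presented by a proper model structure on $\U$.
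\end{cor}
\begin{proof}
Start with the model structure of Proposition~\ref{p:base}, and apply Proposition~\ref{p:loc} four times along the chain of Proposition~\ref{p:chain}.
\end{proof}

We now pass from single $\infty$-categories to diagrams, by way of their lax limits.

\begin{prop}\label{p:diagram}
In Theorem~\ref{t:main}, statement \textup{(2)} implies statement \textup{(3)}.
\end{prop}
\begin{proof}
Let $p: \int\C \lrar \I$ be the coCartesian fibration classified by $\C$. It is also a Cartesian fibration, since the transition functors are left adjoints. Let $\cL$ be the $\infty$-category of sections of $p$, that is, the lax limit of $\C$ \cite{GHN17,Har20}. It is locally small, and its limits and colimits are computed fiberwise \cite[Proposition 5.1.2.2]{HTT}, so it is bicomplete and stable. Choose a proper model structure on $\U$ presenting $\cL$, with localization functor $\gamma: \U \lrar \cL$.

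For $i \in \I$, let $\cL_i \subseteq \cL$ consist of the sections which are $p$-left Kan extensions of their restrictions to $\I_{\leq i}$. By \cite[\S 4.3.2]{HTT} this is a coreflective stable subcategory, equivalent by restriction to the $\infty$-category of sections over $\I_{\leq i}$. Since $i$ is terminal in $\I_{\leq i}$, evaluation at $i$ defines a functor $\cL_i \lrar \C(i)$ with a fully faithful right adjoint, given by extension along Cartesian edges.

Applying part (2) and then part (1) of Proposition~\ref{p:loc}, we obtain a proper model structure $\U_i$ presenting $\C(i)$. Its weak equivalences are the maps inverted by $X \mapsto \gamma(X)(i)$. Its cofibrations are the cofibrations of $\U$ whose cofiber lies in $\cL_i$.

Let $i \leq j$. By the transitivity of Kan extensions we have $\cL_i \subseteq \cL_j$, so the cofibrations of $\U_i$ are cofibrations of $\U_j$. Moreover, every $s \in \cL_i$ sends $i \leq j$ to a coCartesian edge, again because $i$ is terminal in $\I_{\leq i}$. In particular, $s(i) = 0$ implies $s(j) = 0$. Applying this to cofibers, we see that the trivial cofibrations of $\U_i$ are trivial cofibrations of $\U_j$. The identity $\U_i \lrar \U_j$ is therefore a left Quillen functor.

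Finally, consider the full subcategory of $\I \times \U$ spanned by the pairs $(i,X)$ with $X$ cofibrant in $\U_i$. It is the coCartesian fibration classified by the diagram of subcategories of cofibrant objects. For such a pair we have $\gamma(X) \in \cL_i$, so the functor $(i,X) \mapsto \gamma(X)(i)$ to $\int\C$ preserves coCartesian edges. On the fiber over $i$ it exhibits $\C(i)$ as the localization at the weak equivalences. It thus induces an equivalence from the derived diagram $i \mapsto (\U_i)_\infty$ to $\C$.
\end{proof}

It remains to show that (M) is necessary.

\begin{prop}\label{p:measurable}
Let $\M$ be a model category whose underlying category has a small dense subcategory. Suppose that $\Ho(\M)$ is pointed and contains a non-zero object $A$ such that, for every small set $S$, every map $\prod_S A \lrar A$ in $\Ho(\M)$ factors through the projection to a finite subproduct. Then \textup{(M)} holds.
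\end{prop}
\begin{proof}
We may assume that $A$ is fibrant and cofibrant. Let $\G \subseteq \M$ be a small dense subcategory containing $A$. If (M) fails, there is a small measurable cardinal $\kappa$ greater than the cardinality of $\Hom_\M(g,A)$ for every $g \in \G$. Fix a $\kappa$-complete non-principal ultrafilter on $\kappa$. Let $X$ be a fibrant and cofibrant object representing $\prod_\kappa A$, and let $p_\xi: X \lrar A$, for $\xi < \kappa$, be maps in $\M$ representing the projections.

For $g \in \G$ and $x: g \lrar X$, the function $\xi \mapsto p_\xi x$ takes fewer than $\kappa$ values. It is hence constant almost everywhere, and its almost everywhere value is natural in $x$. By density there is a map $p: X \lrar A$ in $\M$ such that, for each such $x$, we have $px = p_\xi x$ for almost all $\xi$.

In $\Ho(\M)$ the map $p$ factors through the subproduct indexed by some finite set $T \subseteq \kappa$. Let $x: A \lrar X$ represent the map whose components are zero on $T$ and the identity elsewhere. Then $px$ is zero in $\Ho(\M)$. On the other hand, $px = p_\xi x$ for some $\xi \notin T$, so $px$ is the identity in $\Ho(\M)$. This contradicts $A \neq 0$.
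\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The implication (1)$\Rightarrow$(2) is Corollary~\ref{c:model}, and (2)$\Rightarrow$(3) is Proposition~\ref{p:diagram}. For (3)$\Rightarrow$(4), take $\I$ to be a point and $\C = \Sp^{\op}$. For (4)$\Rightarrow$(1), recall that an accessible category has a small dense subcategory \cite{AR94}. Every map from the sphere spectrum to a sum of spectra factors through a finite subsum. The sphere spectrum, regarded as an object of $\Ho(\Sp)^{\op}$, therefore satisfies the hypothesis of Proposition~\ref{p:measurable}.
\end{proof}

\end{document}
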